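\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A short proof of analyticity and temporal decay rates for the viscous resistive Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weng's theorem on strong solutions of the Hall-MHD equations in $H^r(\R^3)$, $r>\frac52$: they are smooth for $t>0$, small solutions are analytic with radius at least $\sqrt t$, and derivatives of all orders obey upper and lower decay bounds. The nonlinearity is estimated only once, with a bounded Fourier multiplier. The same estimate shows that large strong solutions are also analytic in space.
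\end{abstract}

\section{Introduction and main results}

This paper concerns the Cauchy problem in $\R^3$ for the incompressible Hall-MHD system with viscosity and resistivity,
\begin{equation}\label{hmhd}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla\pi=B\cdot\nabla B+\Delta u,\\
\partial_t B-\nabla\times(u\times B)+\nabla\times((\nabla\times B)\times B)=\Delta B,\\
\operatorname{div}u=\operatorname{div}B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $\pi$ the total pressure. We write $U=(u,B)$, and $U_0=(u_0,B_0)$ for the divergence free initial data. The Hall term $\nabla\times((\nabla\times B)\times B)$ is important in models of magnetic reconnection; see \cite{adfl} for a derivation. It has as many derivatives as the diffusion, so the system is quasilinear.

Chae, Degond and Liu \cite{cdl} constructed strong solutions, and Chae and Schonbek \cite{cs} found decay rates for integrable data. The main theorem of Weng \cite[Theorem 1.4]{weng} gives smoothing for large data, analyticity for small data, and two-sided decay bounds for higher derivatives. Its proof follows the Gevrey method of Foias and Temam \cite{ft} and Oliver and Titi \cite{ot}. It uses four nonlinear energy arguments: an induction in $H^m$, a Gevrey estimate for short times, another for long times, and a third for the difference from the heat flow.

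Other routes to parts of the theorem are known. Analyticity for small data can be proved in Fourier--$L^1$ spaces; see Bae \cite{bae} for Navier--Stokes and Duan \cite{duan} for Hall-MHD. Bae and Biswas \cite{bb} deduce decay from Gevrey bounds for a class of dissipative equations. Guterres, Niche, Perusato and Zingano \cite{gnpz} obtain upper and lower bounds for general parabolic systems by induction on the order of the derivative, assuming eventual smoothness and a nonlinear estimate at each order. Further decay results for \eqref{hmhd} are in \cite{bjs,js}, and Wu \cite{wu} proves Gevrey smoothing for generalized electron MHD by Littlewood--Paley commutator estimates. Here we prove the whole of Weng's theorem with one nonlinear estimate, which needs only the Plancherel, Cauchy--Schwarz and Young theorems.

We fix some notation. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, the inner product of $L^2$ is $\langle\cdot,\cdot\rangle$, and the Fourier transform is unitary. We put $\La=(-\Delta)^{1/2}$, $\|\nabla^mf\|_2=\|\La^mf\|_2$ for real $m>0$, and $\|f\|_{H^r}=\|(1+\La)^rf\|_2$. The exponent $r>\frac52$ is fixed, and all constants may depend on it. If $e^{\ell\La}f\in H^r$, then $e^{\ell|\xi|}\hat f\in L^1$, so Fourier inversion extends $f$ holomorphically to $\{\zeta\in\mathbb C^3:|\operatorname{Im}\zeta|<\ell\}$. Thus $f$ is analytic with radius at least $\ell$. The heat flow of the data is denoted by
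\[
V(t)=e^{t\Delta}U_0 .
\]
A \emph{strong solution} on $[0,T)$ is a solution of \eqref{hmhd} with
\[
U\in L^\infty([0,T);H^r)\cap \operatorname{Lip}([0,T);H^{r-2}).
\]
By Fatou's lemma, its $H^r$ bound holds at every time. We recall the existence result of \cite[Theorems 2.2 and 2.3]{cdl}, in the form on which the statement of Weng's theorem rests. It only supplies the solutions, and no estimate from its proof is used below.

\begin{lemma}\label{exist}
For divergence free $U_0\in H^r$ there is a unique strong solution on some interval $[0,T)$. There is $K_1>0$ such that one may take $T=\infty$ whenever $\|U_0\|_{H^r}\le K_1$.
\end{lemma}

\begin{theorem}\label{main}
Let $U$ be a strong solution of \eqref{hmhd} on $[0,T)$.
\begin{enumerate}[(1)]
\item $U$ is smooth on $\R^3\times(0,T)$, and $U(t)$ is analytic for each $t\in(0,T)$.

\item There is $K_2\in(0,K_1]$ such that, if $\|U_0\|_{H^r}\le K_2$, the global solution is analytic with radius at least $\sqrt t$ at each time $t>0$. Suppose also that, for some $\kappa_1>0$ and $\gamma\ge0$,
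\begin{equation}\label{L2}
\|U(t)\|_2^2\le\kappa_1(1+t)^{-\gamma},\qquad t\ge0.
\end{equation}
Then for each real $m>0$ there is $c_5=c_5(m,\kappa_1,\gamma)$ such that
\begin{equation}\label{upper}
\|\nabla^mU(t)\|_2^2\le c_5(1+t)^{-\gamma-m}.
\end{equation}
This holds for all $t\ge0$ if $m\le r$, and for all $t\ge1$ if $m>r$.

\item Let $T=\infty$ and $\gamma\ge0$. Suppose that
\begin{equation}\label{close}
\lim_{t\to\infty}(1+t)^\gamma\|U(t)-V(t)\|_2^2=0,
\end{equation}
and that for each integer $k\ge1$ there is $\kappa_3(k)>0$ with
\begin{equation}\label{heat}
\|\nabla^kV(t)\|_2^2\ge\kappa_3(k)(1+t)^{-\gamma-k}\quad\text{for large }t.
\end{equation}
Let $m>0$ be real, $k=\lceil m\rceil$ and $c_6=2^{-\gamma-k-1}\kappa_3(k)$. Then for large $t$
\begin{equation}\label{lower}
\|\nabla^mU(t)\|_2^2\ge c_6(1+t)^{-\gamma-m}.
\end{equation}
With a smaller positive constant depending on the solution, \eqref{lower} holds for all $t\ge0$.
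\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.4]{weng} with the ranges of $t$ made explicit. For $m>r$ one has to stay away from $t=0$ in \eqref{upper}, because $U_0$ need not lie in $H^m$; Remark \ref{early} covers the remaining times. The statement is stronger than the original in two respects. Part (1) includes analyticity for large data, which is left as an expectation in \cite{weng}. Part (3) needs no smallness, no integrability of $U_0$, and no upper bound on $U$ or $V$. The separate results of \cite{weng} on the $L^2$ decay of weak solutions give sufficient conditions for \eqref{L2} and \eqref{close}; they are neither used nor reproved here.

Part (3) will follow from the semigroup property of the heat flow. Parts (1) and (2) both come from the next proposition, whose hypothesis holds if either the time step or the solution is small.

\begin{proposition}\label{gevrey}
There is $\e_0=\e_0(r)>0$ with the following property. Let $U$ be a strong solution on $[0,T)$, and let $t_0\ge0$, $\ell>0$, $t_0+\ell^2<T$. If $\min\{1,\ell\}\,\|U(t_0)\|_{H^r}\le\e_0$, then
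\[
\|e^{\ell\La}U(t_0+\ell^2)\|_{H^r}\le2\|U(t_0)\|_{H^r}.
\]
\end{proposition}

The proof combines several known devices. Gevrey weights with exponent linear in time go back to \cite{ft}, and a slope adapted to the final time is used by Chemin, Gallagher and Zhang \cite{cgz}. The cancellation in the Hall term is the one used in \cite{cdl}. The gain of a factor of the radius in a Gevrey commutator appears in the work of Levermore and Oliver \cite{lo} on the Euler equations. Symmetrizing against a multiplier that is constant on a range of frequencies is familiar from the $I$-method \cite{ckstt}. The simplification comes from placing the Sobolev and exponential factors in one weight and freezing that weight at high frequencies. One pointwise inequality then handles all the nonlinear terms, for large and small data alike. Every quantity is finite from the outset, so no approximate solutions or preliminary smoothing are needed.

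We prove Proposition \ref{gevrey} in Section 2 and Theorem \ref{main} in Section 3.

\section{Proof of Proposition \ref{gevrey}}

\subsection{The nonlinear estimate}

Let $U=(u,B)\in H^r\subset W^{1,\infty}$ be real and divergence free. For a pair of real vector fields $Z=(y,z)\in H^2$, define $LZ\in L^2$ by
\[
LZ=\big(u\cdot\nabla y-B\cdot\nabla z,\ \ u\cdot\nabla z-B\cdot\nabla y+\nabla\times((\nabla\times z)\times B)\big).
\]
Then \eqref{hmhd} reads
\begin{equation}\label{abstract}
\partial_tU=\Delta U-LU-(\nabla\pi,0).
\end{equation}
Integration by parts gives $\langle LZ,Z\rangle=0$, since $u$ and $B$ are divergence free and $(\nabla\times z)\times B$ is perpendicular to $\nabla\times z$. So $L$ is skew-symmetric.

In Fourier variables, $\widehat{LZ}(\xi)=\int A(\xi,\eta)\hat Z(\eta)\,d\eta$ with a matrix kernel satisfying
\begin{equation}\label{kernel}
|A(\xi,\eta)|\le C\big(\min\{|\xi|,|\eta|\}+|\xi||\eta|\big)\,|\hat U(\xi-\eta)|.
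\end{equation}
Indeed, the Hall term contributes $|\xi||\eta|$. The other terms contribute the minimum, because $\hat u(\xi-\eta)\cdot\eta=\hat u(\xi-\eta)\cdot\xi$, and likewise for $B$.

For $R>0$ and $\tau\ge0$ we use the bounded nondecreasing weight
\[
\phi(\rho)=(1+\rho_R)^re^{\tau\rho_R},\qquad \rho_R=\min\{\rho,R\},
\]
and we set
\[
F(\xi)=\phi(|\xi|)\,|\hat U(\xi)|,\qquad X=\|F\|_2,\qquad Y=\big\||\xi|F\big\|_2 .
\]

\begin{lemma}\label{nonlin}
There is $C_0=C_0(r)>0$ such that, for all $R,\ell>0$ and $0\le\tau\le\ell$,
\[
|\langle LU,\phi(\La)^2U\rangle|\le C_0\min\{1,\ell\}\,XY\,(Y+X/\ell).
\]
\end{lemma}

\begin{proof}
Write $I=\langle LU,\phi(\La)^2U\rangle$. By skew-symmetry,
\[
2I=\big\langle\big(\phi(\La)^2L-L\phi(\La)^2\big)U,U\big\rangle ,
\]
and this commutator has kernel $(\phi(|\xi|)^2-\phi(|\eta|)^2)A(\xi,\eta)$. The right side of \eqref{kernel} is symmetric in $\xi$ and $\eta$, as $U$ is real. We may therefore restrict to $|\eta|\le|\xi|$, where the kernel vanishes unless $|\eta|<R$. This gives
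\begin{equation}\label{sym}
|I|\le C\iint_{|\eta|\le|\xi|,\ |\eta|<R}
q\,(1+|\xi|)\,\phi(|\xi|)^2\,|\hat U(\xi)||\hat U(\eta)||\hat U(\xi-\eta)|\,d\eta\,d\xi,
\end{equation}
where
\[
q=|\eta|\Big(1-\frac{\phi(|\eta|)^2}{\phi(|\xi|)^2}\Big).
\]
Let $a$ be the smaller and $b$ the larger of $|\eta|$ and $|\xi-\eta|$. Off a null set we have $0<a<R$ and $a\le|\xi|\le a+b$. Since $0\le(\log\phi)'\le r/b+\tau$ a.e.\ on $[b,\infty)$,
\begin{equation}\label{log}
\log\frac{\phi(|\xi|)}{\phi(b)}\le a\Big(\frac rb+\tau\Big).
\end{equation}
We use this inequality twice. First, as $a\le b$ and $a<R$,
\begin{equation}\label{one}
\phi(|\xi|)\le e^re^{\tau a}\phi(b)=e^r(1+a)^{-r}\phi(a)\phi(b).
\end{equation}
Second, $q\le2ra(1+\ell b)$. This is clear if $|\eta|=a$, and if $|\eta|=b$ it follows from \eqref{log} and $1-x^{-2}\le2\log x$. Since also $q\le b$,
\begin{equation}\label{two}
q\le2r\,(b+1/\ell)\min\{1,a\ell\}\le2r\min\{1,\ell\}\,(1+a)(b+1/\ell).
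\end{equation}
Finally, $1+|\xi|\le|\xi|(1+a)/a$, as $a\le|\xi|$. Multiplying this by \eqref{one} and \eqref{two}, we get
\[
q\,(1+|\xi|)\,\phi(|\xi|)\le2re^r\min\{1,\ell\}\cdot h(a)\phi(a)\cdot(b+1/\ell)\phi(b)\cdot|\xi|,
\qquad h(a)=\frac{(1+a)^{2-r}}{a}.
\]
Insert this in \eqref{sym}. On each of the regions $a=|\eta|$ and $a=|\xi-\eta|$, the Cauchy--Schwarz inequality and Young's inequality $\|f*g\|_2\le\|f\|_1\|g\|_2$ apply, and they yield
\[
|I|\le C\min\{1,\ell\}\,\|h(|\cdot|)F\|_1\,(Y+X/\ell)\,Y.
\]
Since $r>\frac52$, we have $\|h(|\cdot|)\|_2^2=4\pi\int_0^\infty(1+a)^{4-2r}da<\infty$. Hence $\|h(|\cdot|)F\|_1\le CX$, which proves the lemma.
\end{proof}

\subsection{The energy estimate}

Take $\e_0=1/(6C_0)$, and translate time so that $t_0=0$. Fix $R$, and for $0\le t\le\ell^2$ define $X(t)$ and $Y(t)$ from $U(t)$ with $\tau=t/\ell$. With $\mu=C_0\min\{1,\ell\}$ we have
\[
X(0)\le\|U(0)\|_{H^r},\qquad \mu X(0)\le\tfrac16 .
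\]
The functions $\phi$ and $\partial_t\phi=\rho_R\phi/\ell$ are bounded, and $U$ is Lipschitz with values in $L^2$. So $X^2$ is Lipschitz. Pair \eqref{abstract} with $\phi(\La)^2U$, which lies in $H^r$ and is divergence free, so that the pressure drops out. The time derivative of the weight contributes $\ell^{-1}\int\min\{|\xi|,R\}F^2\le XY/\ell$. By Lemma \ref{nonlin}, for a.e.\ $t$,
\[
\frac12\frac{d}{dt}X^2\le\frac{XY}{\ell}-Y^2+\mu XY\Big(Y+\frac X\ell\Big).
\]
As long as $\mu X\le\frac13$, it follows that
\[
\frac12\frac{d}{dt}X^2\le\frac43\,\frac{XY}{\ell}-\frac23Y^2\le\frac23\,\frac{X^2}{\ell^2},
\]
and hence $X(t)\le e^{2/3}X(0)$. Since $e^{2/3}<2$, the continuous function $\mu X$ never reaches $\frac13$ on $[0,\ell^2]$. Thus $X(\ell^2)\le2\|U(0)\|_{H^r}$ for every $R$. As $R\to\infty$, $X(\ell^2)$ increases to $\|e^{\ell\La}U(\ell^2)\|_{H^r}$ by monotone convergence. This proves Proposition \ref{gevrey}. \qed

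\section{Proof of Theorem \ref{main}}

\subsection{Smoothing and analyticity of local strong solutions}

Let $M>0$ bound $\|U(t)\|_{H^r}$ on $[0,T)$. Given $t\in(0,T)$, apply Proposition \ref{gevrey} with $\ell=\min\{\sqrt t,\e_0/M\}$ and $t_0=t-\ell^2$. We obtain
\[
\|e^{\ell\La}U(t)\|_{H^r}\le2M.
\]
So $U(t)$ is analytic, and $U$ is locally bounded on $(0,T)$ in every $H^m$. Being continuous in $L^2$, it is continuous in every $H^m$ by interpolation. After the Leray projection removes the pressure, the right side of \eqref{abstract} is a sum of continuous linear and quadratic maps $H^{m+2}\to H^m$, for any $m\ge2$. We may therefore differentiate the equation repeatedly in $t$, and $U\in C^\infty((0,T);H^m)$ for all $m$. This proves (1).

\subsection{The radius of analyticity for small data and the upper bound}

Take $K_2=\min\{K_1,\e_0/2\}$. Proposition \ref{gevrey} with $t_0=0$ and $\ell=\sqrt t$ gives
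\begin{equation}\label{global}
\|e^{\sqrt t\La}U(t)\|_{H^r}\le2\|U_0\|_{H^r}\le\e_0,\qquad t\ge0 .
\end{equation}
Hence the radius of analyticity is at least $\sqrt t$.

Now assume \eqref{L2}. Using \eqref{L2} for $|\xi|\le1$ and \eqref{global} for $|\xi|>1$, we find
\[
\|U(t)\|_{H^r}\le2^r\|U(t)\|_2+\e_0e^{-\sqrt t}\le C(\kappa_1,\gamma)(1+t)^{-\gamma/2}.
\]
By \eqref{global}, Proposition \ref{gevrey} also applies with $t_0=t$ and $\ell=\sqrt t$. Since $x^m\le m^me^x$ for $x\ge0$,
\[
t^{m/2}\|\La^mU(2t)\|_2\le m^m\|e^{\sqrt t\La}U(2t)\|_2\le2m^m\|U(t)\|_{H^r}.
\]
Combining the last two displays and replacing $2t$ by $t$, we get
\begin{equation}\label{alltime}
\|\nabla^mU(t)\|_2^2\le C(m,\kappa_1,\gamma)\,t^{-m}(1+t)^{-\gamma},\qquad t>0 .
\end{equation}
This gives \eqref{upper} for $t\ge1$. For $t\le1$ and $m\le r$, \eqref{upper} follows from \eqref{global}. This proves (2).

\begin{remark}\label{early}
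Let $m>r$. By \eqref{alltime}, the bound \eqref{upper} holds on $[\delta,\infty)$ for any $\delta>0$, with a constant depending also on $\delta$. It holds on all of $(0,\infty)$, with some constant, if and only if $U_0\in H^m$. Necessity follows from Fatou's lemma. For sufficiency, note that the weight in Section 2 is bounded, so the argument there applies to the same solution with the exponent $m$ in place of $r$ in $\phi$. It gives $\|U(t)\|_{H^m}\le2\|U_0\|_{H^m}$ as long as $\sqrt t\,\|U_0\|_{H^m}\le\e_0(m)$, and \eqref{alltime} covers later times.
\end{remark}

\subsection{The lower bound}

Let $k=\lceil m\rceil$. We apply $t^{k/2}\La^k$ to the identity
\[
V(2t)=e^{t\Delta}U(t)-e^{t\Delta}\big(U(t)-V(t)\big).
\]
For $x\ge0$ we have $x^ke^{-x^2}\le C_k$, and $x^{k-m}e^{-x^2}\le1$ because $0\le k-m<1$. Taking $x=\sqrt t\,|\xi|$, we obtain
\[
t^{k/2}\|\La^kV(2t)\|_2\le t^{m/2}\|\La^mU(t)\|_2+C_k\|U(t)-V(t)\|_2 .
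\]
Multiply by $t^{\gamma/2}$ and let $t\to\infty$. By \eqref{close} and \eqref{heat},
\[
\liminf_{t\to\infty}\,t^{\gamma+m}\|\nabla^mU(t)\|_2^2\ge2^{-\gamma-k}\kappa_3(k)=2c_6 .
\]
Hence \eqref{lower} holds from some time $t_*$ on.

It remains to consider $[0,t_*]$. Since $\langle LU,U\rangle=0$, the norm $\|U(t)\|_2$ is nonincreasing, so $U(t)\ne0$ on this interval. The function $t\mapsto\|\min\{1,|\xi|\}^m\hat U(t)\|_2$ is then continuous and positive on $[0,t_*]$, and its minimum is a positive lower bound for $\|\nabla^mU(t)\|_2$ there. This proves (3) and completes the proof of Theorem \ref{main}. \qed

\end{document}
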